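\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\SW}{{{}^sW}}
\newcommand{\SR}{{{}^s\mathscr R}}
\newcommand{\hV}{\tilde V}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\DD}{\mathbb D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pNilp}{\operatorname{p-Nilp}}
\newcommand{\HHom}{\underline{\operatorname{Hom}}}
\newcommand{\EExt}{\underline{\operatorname{Ext}}}
\newcommand{\dq}{/^{L}}
\newcommand{\iso}{\overset{\sim}{\longrightarrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
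\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\gh}{gh}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Autoduality of the sheared Witt vectors and the higher Ext groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Drinfeld's autoduality conjecture for the ring $\SW$ of sheared Witt vectors: $\SW(R)=\Ext^1(\SW_R,\BZ_p(1)_R)$ for every $p$-nilpotent ring $R$. We also compute the groups $\Ext^i(\SW_R,\BZ_p(1)_R)$ for all $i$. If $R\ne0$ and $i\ge3$, they are nonzero exactly when $i\equiv0,1$ modulo $2p$. So the derived version of the conjecture is false, and its failure comes from the Mac Lane cohomology of $\BZ$. As a consequence, the ring stacks $\SR_n$ are Cartier self-dual.
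\end{abstract}

\keywords{Sheared Witt vectors, Cartier duality, ring stack, Mac Lane cohomology}
\subjclass[2020]{14L05, 14F30, 18G15}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $p$ be a prime. The case $p=2$ is allowed everywhere.

\subsection{Conventions}
We work in the setting of \cite{Dr}. Thus $\pNilp$ is the category of commutative rings (in a fixed universe) in which $p$ is nilpotent, and a \emph{sheaf} is an fpqc sheaf of abelian groups on $\pNilp^{\op}$. Unless stated otherwise, cohomology and $\Ext$ are computed in this category of sheaves. Their sheaf versions are underlined. The restriction of a sheaf $M$ to $R$-algebras is denoted by $M_R$.

We write $M\dq p^n$ for the cone of $p^n:M\to M$, and $B\langle p^n\rangle$ for the kernel of $p^n$ on an abelian group $B$. Following \cite{BMV}, we call $R\in\pNilp$ \emph{nilperfect} if $R_{\red}$ is perfect.

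\subsection{Subject of the paper}
\subsubsection{Sheared Witt vectors}
Let $W$ be the ring of $p$-typical Witt vectors. The vectors whose components are nilpotent and almost all zero form an ideal $\hat W$. Put $Q:=W/\hat W$, and let $Q^{\perf}$ be the limit of $Q$ along $F$. The sheaf of rings
\[
\SW:=W\times_QQ^{\perf}
\]
was introduced by Drinfeld and Lau, extending a construction of Zink (see \cite{Dr,BMV}). It carries a Frobenius $F$ and a modified Verschiebung $\hV$. The main objects of \cite{Dr} are the ring stacks $\SR_n:=\SW\dq p^n$.

\subsubsection{The autoduality conjecture}
In \cite[\S3.6]{Dr} Drinfeld constructs an exact sequence
\begin{equation}\label{e:alpha}
0\to\BZ_p(1)\to\SW\overset{1-\hV}\longrightarrow\SW\to0.
\end{equation}
Let $\alpha$ be its class. For $R\in\pNilp$, pulling back along multiplication by $a\in\SW(R)$ gives a map
\begin{equation}\label{e:f}
f_R:\SW(R)\to\Ext^1(\SW_R,\BZ_p(1)_R),\qquad a\mapsto a^*\alpha_R .
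\end{equation}
Conjecture 3.7.3 of \cite{Dr} predicts that $f_R$ is bijective.

\subsubsection{The derived question}
Since $\HHom(\SW,\BZ_p(1))=0$ by \cite[Prop.~3.7.7]{Dr}, the maps $f_R$ define a morphism
\begin{equation}\label{e:derived f}
f:\SW\to R\HHom(\SW,\BZ_p(1))[1].
\end{equation}
The strongest form of autoduality would say that $f$ is an isomorphism. We prove the conjecture, and we compute all cohomology sheaves of the cone of $f$. They are not all zero.

\subsection{Main results}
\begin{thm}\label{t:A}
The map \eqref{e:f} is an isomorphism for every $R\in\pNilp$.
\end{thm}

\subsubsection{Two functors}\label{sss:J and N}
For an integer $h\ge0$ and a commutative ring $B$, possibly without unit, set
\[
J_h(B):=\sum_{a+b=h}p^aV^bW(B)\subset W(B),\qquad N_h(B):=\bigoplus_{j=1}^hB\langle p^j\rangle .
\]
We will see that $R\mapsto N_h(R)$ and $R\mapsto W(R)/J_h(R)$ are sheaves. They are denoted by $N_h$ and $W/J_h$.

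\begin{thm}\label{t:B}
Let $m\ge1$, and let $h$ be the $p$-adic valuation of $m$.

(i) There are isomorphisms of sheaves
\[
\EExt^{2m}(\SW,\BZ_p(1))\simeq N_h,\qquad\EExt^{2m+1}(\SW,\BZ_p(1))\simeq W/J_h .
\]

(ii) For every $R\in\pNilp$ and $i\ge3$, the map $\Ext^i(\SW_R,\BZ_p(1)_R)\to\EExt^i(\SW,\BZ_p(1))(R)$ is bijective. In degree $2$ one has $\Ext^2(\SW_R,\BZ_p(1)_R)=H^1(R,\SW)$.
\end{thm}

\subsubsection{Remarks}\label{sss:remarks}
(i) If $h=0$, both sheaves in Theorem~\ref{t:B}(i) vanish. If $h=1$, their values on $R$ are $R\langle p\rangle$ and $R/pR$. If $R$ is an $\BF_p$-algebra, the values are $R^h$ and $W_h(R)$.

(ii) Hence, over any nonzero base and for $i\ge2$, the sheaf $\EExt^i(\SW,\BZ_p(1))$ is nonzero if and only if $i\equiv0,1$ modulo $2p$. So \eqref{e:derived f} is an isomorphism on cohomology sheaves in degrees $\le2p-2$, and this bound is sharp.

(iii) The Mac Lane cohomology group of $\BZ$ in degree $2m$ is cyclic of order $m$. A generator $\gamma_m$ acts on all $\Ext$ groups and raises the degree by $2m$ (see \S\ref{sss:gamma}). The second isomorphism of Theorem~\ref{t:B}(i) is induced by $a\mapsto\gamma_mf(a)$. For instance, $\gamma_p\alpha$ is an explicit nonzero class of degree $2p+1$.

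(iv) In \S\ref{s:applications} we deduce that the Picard stack $\SR_n$ is its own Cartier dual, and that $\EExt^i(\SR_n,\BG_m)$ vanishes for $2\le i\le2p-2$ but not for $i=2p-1$. We also get a duality statement for arbitrary $\SW$-modules.

\subsection{Sketch of the proof}
We treat separately the two ends of the exact sequence $0\to\hat W\to\SW\to Q^{\perf}\to0$.

The quotient $Q^{\perf}$ turns out to have only one nonzero $\EExt$ sheaf with values in $\BZ_p(1)$. Modulo $p$, this amounts to comparing $\BG_a$ with $\hat\BG_a$. Over perfect rings the comparison follows from a Frobenius argument, and across a nil ideal it follows from a comparison of polynomial and formal cocycles.

So all higher classes come from $\hat W$. The $\Ext$ groups of $\hat W$ are the Mac Lane cohomology of a functor which is filtered by the graded pieces of the coordinate ring of $W$. The key point is that these pieces have cohomology only in even degrees (Proposition~\ref{p:even}). For symmetric powers of degree $>1$, by contrast, the cohomology lies in odd degrees.

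\subsection{Relation between this paper and earlier work}
(i) The closest work is \cite{Dr}. Besides the vanishing of $\HHom(\SW,\BZ_p(1))$, it proves that $\SR_n$ has a two-term model whose terms are Cartier dual to each other \cite[Prop.~6.4.1]{Dr}. This is evidence for the conjecture; our proof does not use that model.

(ii) The ring $\SW$ has since been studied by Bhatt, Mathew and Vologodsky \cite{BMV} and by Hoff and Lau \cite{HL}. As far as we know, these papers do not treat the conjecture. A description of $R\Gamma(R,\SW)$ is announced in the introduction of \cite{BMV}. The vanishing proved in our Appendix~\ref{s:appendix} should follow from it; we include a direct proof because Theorem~\ref{t:B}(ii) needs it.

(iii) Computing higher $\Ext$ groups by a canonical resolution is Breen's method \cite{Br3}. Breen also discovered that higher extensions by $\BG_m$ can be nonzero \cite{Br1}, and proved vanishing in a range growing with $p$ for finite group schemes \cite{Br2}. Our main external inputs are the computation of Franjou and Pirashvili \cite{FP} and the fpqc descent theorem of \v Cesnavi\v cius and Scholze \cite{CS}. The degree $0$ parts of our computations recover Cartier's duality between $W$ and $\hat W$. Extensions of $\BG_a$ by $\BG_m$ in degree $1$ were studied in \cite{SS,Ro}, and parts (ii) and (iii) of Proposition~\ref{p:Ga} are essentially known.

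\subsection{Organization}
In \S\ref{s:recollections} we collect the facts that we use. In \S\ref{s:even} we compute the Mac Lane cohomology of the coordinate ring of $W$. The duals of $\hat W$ and of $\BG_a/\hat\BG_a$ are computed in \S\ref{s:hat W} and \S\ref{s:Ga}. The theorems are proved in \S\ref{s:proofs}, and \S\ref{s:applications} contains the applications. In Appendix~\ref{s:appendix} we show that $H^j(R,\SW)=0$ for $j\ge2$.

\section{Recollections}\label{s:recollections}
\subsection{The ring space $\SW$}
\subsubsection{Exact sequences}
Let $\hat W^{(F)}:=\Ker(F:\hat W\to\hat W)$ and $T_F(Q):=\Ker(Q^{\perf}\to Q)$. On $W$ the operator $\hV$ is $x\mapsto V(\mathbf ux)$ for a certain unit $\mathbf u\in W(\BZ_p)$. By \cite[\S3.1.4, Lemma~3.2.5]{Dr}, the following sequences are exact:
\begin{gather}
0\to\hat W\to\SW\to Q^{\perf}\to0,\label{e:s1}\\
0\to T_F(Q)\to\SW\overset\pi\longrightarrow W\to0,\label{e:s2}\\
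0\to\SW\overset{\hV}\longrightarrow\SW\to\BG_a\to0,\label{e:s3}\\
0\to\hat W^{(F)}\to\SW\overset F\longrightarrow\SW\to0.\label{e:s4}
\end{gather}
The first two are compatible with $F$ and $\hV$. The ring $\SW$ acts on its ideal $\hat W$ through $\pi$.

\subsubsection{Further facts from \cite{Dr}}\label{sss:facts}
(a) On $Q^{\perf}$, and hence on $T_F(Q)$, one has $F\hV=\hV F=p$. The map $F$ is bijective on $Q^{\perf}$, and $\hV$ is bijective on $T_F(Q)$; see \cite[\S2.3]{Dr}.

(b) The sheaves $\SW$ and $T_F(Q)$ are derived $p$-complete. Products of sheaves are exact, and a tower of epimorphisms of sheaves has no higher derived limits; see \cite[\S3.5]{Dr} and \cite[\S3.1]{BS}.

(c) The map $F$ is an epimorphism on the sheaves $W$ and $\hat W$. Nilperfect rings form a base of the topology; see \cite[\S2.1]{Dr}.

(d) One has $f\circ F=\hV^*\circ f$ and $f\circ\hV=F^*\circ f$; see \cite[Lemma~3.7.6]{Dr}.

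\subsubsection{Acyclic presheaves}\label{sss:acyclic}
Call a presheaf \emph{acyclic} if it preserves finite products of rings and its augmented \v Cech complex is exact for every faithfully flat map $R\to R'$. Such a presheaf is a sheaf without higher cohomology on affine schemes. Acyclicity is preserved by extensions and filtered colimits of presheaves. The presheaves $R\mapsto R/p^jR$ and $R\mapsto R\langle p^j\rangle$ are acyclic by flat descent.

\subsubsection{The sheaf $\bar\BG_a$}\label{sss:bar Ga}
The presheaf $R\mapsto\varinjlim_{\Fr}R/pR$ is acyclic. The map from $\BG_a$ to it is an epimorphism of sheaves with kernel $\hat\BG_a$. So this presheaf equals $\bar\BG_a:=\BG_a/\hat\BG_a$.

Apply the snake lemma to the action of $\hV$ on \eqref{e:s1}. By \eqref{e:s3}, the map $\hV$ is injective on $Q^{\perf}$ with cokernel $\bar\BG_a$. By \S\ref{sss:facts}(a), we get an exact sequence
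\begin{equation}\label{e:Qperf mod p}
0\to Q^{\perf}\overset p\longrightarrow Q^{\perf}\to\bar\BG_a\to0.
\end{equation}

\subsection{The class $\alpha$}
\subsubsection{}\label{sss:lambda}
Let $\lambda:\hat W\to\hat\BG_m$ be the homomorphism $(x_0,x_1,\ldots)\mapsto\prod_jE(x_j)$, where $E$ is the Artin--Hasse exponential. There is an exact sequence
\begin{equation}\label{e:1-V}
0\to\hat W\overset{1-V}\longrightarrow\hat W\overset\lambda\longrightarrow\hat\BG_m\to0 .
\end{equation}
For a certain unit $\beta\in W(\BZ_p)$, the sequence remains exact if $V$ is replaced by $\hV$ and $\lambda$ by $\tilde\lambda(x):=\lambda(\beta x)$; see \cite[Lemma~3.6.2]{Dr}.

The kernel in \eqref{e:alpha} is identified as follows \cite[\S3.6]{Dr}. Since $1-\hV$ is bijective on $W$, the map $w\bmod\hat W\mapsto\tilde\lambda((1-\hV)w)$ is an isomorphism from the kernel of $1-\hV$ on $Q$ to $\hat\BG_m$. On this kernel $F=p$. So the kernel $U$ of $1-\hV$ on $Q^{\perf}$ is $\varprojlim_p\hat\BG_m$. The kernel of $1-\hV$ on $\SW$ is $U\cap T_F(Q)=\BZ_p(1)$.

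Let $\kappa:\BG_m\to\BZ_p(1)[1]$ be the class of $0\to\BZ_p(1)\to\varprojlim_p\BG_m\to\BG_m\to0$.

\begin{lem}\label{l:restriction}
For $a\in\SW(R)$, the restriction of $f_R(a)$ to $\hat W_R$ is the composite of $\kappa$ with the character $x\mapsto\lambda(\beta\pi(a)x)$.
\end{lem}

\begin{proof}
It suffices to treat $a=1$. The restriction of \eqref{e:alpha} to $\hat W$ has middle term $(1-\hV)^{-1}(\hat W)$, which is the preimage of $U$ in $\SW$. By \S\ref{sss:lambda}, the map from this preimage to $U\subset\varprojlim_p\BG_m$ is the identity on $\BZ_p(1)$ and covers $\tilde\lambda$.
\end{proof}

\subsection{The functor $\DD$}
\subsubsection{Notation}
For a complex of sheaves $M$, set
\[
\DD(M):=R\HHom(M,\BZ_p(1))[1],\qquad\DD^j(M):=\EExt^{j+1}(M,\BZ_p(1)),
\]
and let $\DD_R(M):=R\Gamma(R,\DD(M))$. Thus $\DD^j(M)$ is the sheafification of $R\mapsto H^j\DD_R(M)$. The complexes $\DD(M)$ and $\DD_R(M)$ are derived $p$-complete, because $\BZ_p(1)=R\varprojlim\mu_{p^n}$.

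\subsubsection{}\label{sss:CS}
By \cite[Thm.~5.5.2]{CS}, the functor $A\mapsto R\Gamma_{\mathrm{fppf}}(A,\mu_{p^n})$ satisfies fpqc hyperdescent. So the fppf and fpqc cohomology of $\mu_{p^n}$ agree. By the Kummer sequence, $\kappa$ identifies $R\Gamma(A,\BZ_p(1)[1])$ with the derived $p$-completion of $R\Gamma_{\text{\'et}}(A,\BG_m)$.

\begin{lem}\label{l:nil}
Let $A\in\pNilp$, and let $\fa\subset A$ be a nil ideal. Then $\kappa$ identifies the fiber of $R\Gamma(A,\BZ_p(1)[1])\to R\Gamma(A/\fa,\BZ_p(1)[1])$ with the derived $p$-completion of the group $1+\fa$.
\end{lem}

\begin{proof}
The rings $A$ and $A/\fa$ have the same small \'etale site. On it, the map between the sheaves of units is onto. Its kernel is the filtered union of the sheaves $1+\fa'\mathcal O$, where $\fa'\subset\fa$ is finitely generated. Each of these has a finite filtration with quasi-coherent quotients, and so has no higher cohomology. Now use \S\ref{sss:CS}.
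\end{proof}

\subsection{Mac Lane cohomology}
\subsubsection{The complex $L(\Phi)$}
Let $\cF$ be the category of functors from finitely generated free abelian groups to abelian groups, and let $I\in\cF$ be the inclusion. By the Breen--Deligne theorem \cite[Thm.~4.5]{Sch}, every abelian group $A$ has a functorial resolution $\cR_\bullet(A)\to A$ whose terms are finite direct sums of functors $\BZ[A^r]$. In particular, $\cR_\bullet$ is a projective resolution of $I$. For $\Phi\in\cF$ put
\[
L(\Phi):=\Hom_\cF(\cR_\bullet,\Phi),\qquad\text{so that}\quad H^jL(\Phi)=\Ext^j_\cF(I,\Phi).
\]
The terms of $L(\Phi)$ are finite direct sums of groups $\Phi(\BZ^r)$. So $L$ is exact, and it commutes with products, with filtered colimits, and with tensoring by a fixed group. It extends to $D^+(\cF)$. It takes constant functors to acyclic complexes, since $\cR_\bullet(0)$ is acyclic.

For a sheaf $G$, write $G^P:=\Hom(P,G)$. Sheafifying $\cR_\bullet$ gives a resolution of $G$. Hence, for a bounded below complex of sheaves $T$,
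\begin{equation}\label{e:BD}
R\Hom(G_R,T_R)=L\bigl(P\mapsto R\Gamma(G_R^P,T)\bigr).
\end{equation}

\subsubsection{Pirashvili's lemma}\label{sss:Pirashvili}
If $\Phi_1(0)=\Phi_2(0)=0$, then $L(\Phi_1\otimes\Phi_2)$ is acyclic \cite{Pi}.

\begin{thm}[Franjou--Pirashvili \cite{FP}]\label{t:FP}
(i) $H^0L(I)=\BZ$, and $H^{2m}L(I)\simeq\BZ/m\BZ$ for $m\ge1$. The odd cohomology of $L(I)$ is zero.

(ii) Let $S^n(P):=\Sym^n(P)\otimes\BZ_{(p)}$, where $n\ge2$. Then $H^jL(S^n)\simeq\BZ/p\BZ$ if $n$ is a power of $p$ and $j\equiv1$ modulo $2n$, $j\ge1$. In all other cases $H^jL(S^n)=0$.
\end{thm}

Part (i) is also a consequence of B\"okstedt's computation of $\mathrm{THH}(\BZ)$.

\subsubsection{The classes $\gamma_m$}\label{sss:gamma}
For $m\ge1$ fix a generator $\gamma_m$ of $\Ext^{2m}_\cF(I,I)$, and put $\gamma_0:=1$. Represent $\gamma_m$ by a chain map $\cR_\bullet\to\cR_\bullet[2m]$. It acts on $H^*L(\Phi)$, naturally in $\Phi$. It also acts on the resolution of any sheaf $G$, and hence on $\Ext^*(G_R,T_R)$, naturally in $G$. The two actions agree under \eqref{e:BD}.

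\section{Mac Lane cohomology of the coordinate ring of $W$}\label{s:even}
\subsection{The statement}
\subsubsection{The functors $\Lambda_n$}
Let $\Lambda(P)$ be the coordinate ring of the scheme $W^P$ over $\BZ_{(p)}$. Multiplication by Teichm\"uller elements defines a functorial grading $\Lambda=\bigoplus_{n\ge0}\Lambda_n$, in which the $i$-th Witt component has degree $p^i$. Each $\Lambda_n(P)$ is finite free over $\BZ_{(p)}$, and $\Lambda_1=I\otimes\BZ_{(p)}$. We put $\Lambda_s:=0$ if $s$ is not an integer.

The Verschiebung induces $V^*:\Lambda_n\to\Lambda_{n/p}$. The $i$-th ghost component is additive, so it is an element $\gh_i\in H^0L(\Lambda_{p^i})$. One has $V^*\gh_i=p\gh_{i-1}$ for $i\ge1$.

\begin{prop}\label{p:even}
Let $n\ge1$. The group $H^jL(\Lambda_n)$ is zero unless $n$ is a power of $p$ and $j$ is even. The $\BZ_{(p)}$-module $H^{2m}L(\Lambda_{p^i})$ is generated by $\gamma_m\gh_i$. It is free of rank $1$ if $m=0$. If $m\ge1$ has $p$-adic valuation $h$, it has order $p^{h-i}$ for $i\le h$ and is zero for $i\ge h$.
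\end{prop}

The proof is in \S\ref{sss:proof even}.

\subsection{Two lemmas}
\begin{lem}\label{l:triangle}
For $n\ge2$ there is a distinguished triangle $L(S^n)\to L(\Lambda_n)\overset{V^*}\longrightarrow L(\Lambda_{n/p})$.
\end{lem}

\begin{proof}
Let $\fa\subset\Lambda$ be the ideal generated by $\Lambda_1$. Then $V^*$ induces an isomorphism $\Lambda/\fa\iso\Lambda$ which divides degrees by $p$, and $\fa^r/\fa^{r+1}=S^r\otimes\Lambda/\fa$. So $\Lambda_n$ has a filtration with quotients $S^r\otimes\Lambda_{(n-r)/p}$, $0\le r\le n$. By \S\ref{sss:Pirashvili}, only $r=0$ and $r=n$ contribute to $L$.
\end{proof}

\begin{lem}\label{l:limit}
For each $j$, the limit of the groups $H^jL(\Lambda_{p^i}\otimes\BF_p)$ along $V^*$ is zero.
\end{lem}

\begin{proof}
We work over $\BF_p$. By \eqref{e:BD},
\[
\Ext^j(\hat W,\BG_a)=\prod_{n\ge1}H^jL(\Lambda_n\otimes\BF_p).
\]
An element of the limit gives an element of this product killed by $1-V^*$. So by \eqref{e:1-V} it suffices to show that $R\Hom(\hat\BG_m,\BG_a)=0$. Since $\hat\BG_m=\varinjlim\mu_{p^r}$, it is enough to show that $R\Hom(\mu_{p^r},\BG_a)=0$.

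This complex equals $L(\Phi)$, where $\Phi(P)$ is the augmentation ideal in the coordinate ring of $\mu_{p^r}^P$. A diagonalizable group has no higher Hochschild cohomology. So its normalized cochain complex gives an exact sequence of functors
\[
0\to\Phi\to\Phi^{\otimes2}\to\Phi^{\otimes3}\to\ldots
\]
By \S\ref{sss:Pirashvili}, $L(\Phi^{\otimes s})$ is acyclic for $s\ge2$. Hence $L(\Phi)$ is acyclic.
\end{proof}

\subsubsection{Proof of Proposition~\ref{p:even}}\label{sss:proof even}
If $n$ is not a power of $p$, then $L(\Lambda_n)\simeq L(\Lambda_{n/p})$ by Lemma~\ref{l:triangle} and Theorem~\ref{t:FP}(ii). Iterating, we see that $L(\Lambda_n)$ is acyclic.

Put $X_i^j:=H^jL(\Lambda_{p^i})$. The groups $X_0^j$ are given by Theorem~\ref{t:FP}(i). For $i\ge1$ and $m\ge0$ we have an exact sequence
\begin{equation}\label{e:X}
0\to X_i^{2m}\overset{V^*}\longrightarrow X_{i-1}^{2m}\overset\partial\longrightarrow H^{2m+1}L(S^{p^i})\to X_i^{2m+1}\to X_{i-1}^{2m+1}\to0.
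\end{equation}
The target of $\partial$ has order $p$ if $p^i$ divides $m$, and is zero otherwise. We claim that $\partial$ is always surjective.

Let $m=0$. By \eqref{e:X}, $X_i^0$ embeds in $X_0^0=\BZ_{(p)}$. It contains $\gh_i$, which is not divisible by $p$ in $\Lambda(\BZ)$. So $X_i^0$ is freely generated by $\gh_i$. Since $V^*\gh_i=p\gh_{i-1}$, the map $\partial$ is nonzero, hence surjective.

Let $m\ge1$ have valuation $h$. By \eqref{e:X}, the groups $X_i^{2m}$ form a decreasing chain of subgroups of $X_0^{2m}\simeq\BZ/p^h\BZ$. Each step has index at most $p$, and the chain is constant for $i\ge h$. Since $X_i^{2m}/p$ embeds in $H^{2m}L(\Lambda_{p^i}\otimes\BF_p)$, Lemma~\ref{l:limit} gives $X_h^{2m}/p=0$. So $X_h^{2m}=0$, and each of the first $h$ steps has index exactly $p$. This proves the claim and gives the stated orders.

Moreover, $X_i^{2m}$ is the subgroup $p^iX_0^{2m}$. It is generated by $\gamma_m\gh_i$, because $(V^*)^i(\gamma_m\gh_i)=p^i\gamma_m\gh_0$. Finally, the claim and \eqref{e:X} give $X_i^{2m+1}\simeq X_0^{2m+1}=0$. \qed

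\section{The dual of $\hat W$}\label{s:hat W}
In this section $B$ is a commutative $\BZ_{(p)}$-algebra, not necessarily unital.

\subsection{A presentation of $W/J_h$}
\begin{lem}\label{l:theta}
There is a homomorphism $\theta_h:B^h\to W_h(B)$, functorial in $B$, whose kernel is $N_h(B)$ and whose cokernel is $W(B)/J_h(B)$. The filtration of $W(B)/J_h(B)$ by the images of $V^iW(B)$ has successive quotients $B/p^{h-i}B$, $0\le i<h$.
\end{lem}

\begin{proof}
For $j\ge1$, let $\xi_j=(c_0,c_1,\ldots)\in W(\mathbb Q)$ have ghost components $(p^j,0,0,\ldots)$. Then $c_0=p^j$, and for $r\ge1$
\[
c_r=-\sum_{s=1}^rp^{-s}c_{r-s}^{p^s}.
\]
Since $jp^s-s\ge j$, induction shows that every $c_r$ lies in $p^j\BZ$. Define
\[
\theta_h(b_0,\ldots,b_{h-1}):=\sum_{i=0}^{h-1}V^i([b_i]\xi_{h-i}).
\]
The ghost components of this vector are $p^hb_0,\ldots,p^hb_{h-1}$. So $\theta_h$ is additive (it is enough to check this for torsion-free $B$).

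The vector $[b]\xi_j=(c_0b,c_1b^p,\ldots)$ has initial component $p^jb$, and it vanishes if $p^jb=0$. By induction on $i$, we get that $\theta_h(b)$ lies in the image of $V^i$ if and only if $p^{h-l}b_l=0$ for all $l<i$. In that case, if $i<h$, its $i$-th component is $p^{h-i}b_i$. This describes $\Ker\theta_h$ and the filtration of $\Coker\theta_h$.

It remains to show that the image of $\theta_h$ equals the image of $J_h(B)$ in $W_h(B)$. Every $B$ is a quotient of a torsion-free algebra, so we may assume that $B$ is torsion-free. Then the image of $\theta_h$ consists of all vectors whose ghost components lie in $p^hB$. In particular, it contains the image of $J_h(B)$. Conversely, let $x$ be such a vector whose components of index $<i$ vanish. Then $x_i=p^{h-i}b$ for some $b\in B$. Subtract $p^{h-i}V^i[b]\in J_h(B)$ and proceed by induction on $i$.
\end{proof}

By \S\ref{sss:acyclic}, it follows that $N_h$ and $W/J_h$ are acyclic presheaves on $\pNilp^{\op}$.

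\subsection{The complex $K(B)$}
\subsubsection{Definition}
Consider the multiplicative group
\[
\Phi_B(P):=1+\prod_{n\ge1}B\otimes\Lambda_n(P),
\]
and put $K(B):=L(\Phi_B)$. The functor $B\mapsto\Phi_B$ takes short exact sequences of algebras to short exact sequences. The filtration of $\Phi_B$ by degree is complete and has quotients $B\otimes\Lambda_n$.

\subsubsection{The map $\psi$}
Let $x$ be the universal Witt vector and $w\in W(B)$. The $j$-th component of $wx$ lies in $B\otimes\Lambda_{p^j}(\BZ)$. So $\lambda(wx)$ is an element of $\Phi_B(\BZ)$. It is multiplicative in $w$ and in $x$, and we get a homomorphism
\[
\psi:W(B)\to H^0K(B),\qquad\psi(w):=\lambda(wx).
\]
The projection formula and the identity $\lambda\circ V=\lambda$ give
\begin{gather}
V^*\psi(w)=\psi(Fw),\label{e:adjoint}\\
\psi(V^iw)=\lambda(wF^ix)=1+w_0\gh_i+(\text{terms of degree}>p^i).\label{e:leading}
\end{gather}

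\begin{prop}\label{p:K}
The map $\psi$ is an isomorphism. If $m\ge1$ has valuation $h$, then $\gamma_m\psi$ induces an isomorphism $W(B)/J_h(B)\iso H^{2m}K(B)$, and there is a functorial isomorphism $H^{2m-1}K(B)\simeq N_h(B)$. In particular, $H^1K(B)=0$.
\end{prop}

\begin{proof}
First let $B$ be torsion-free, hence flat over $\BZ_{(p)}$. Then $H^*L(B\otimes\Lambda_n)=B\otimes H^*L(\Lambda_n)$ is concentrated in even degrees by Proposition~\ref{p:even}. So the same holds for the quotients of $\Phi_B$ by the terms of the filtration, and their cohomology groups form surjective towers. Passing to the limit, we see that $K(B)$ has no odd cohomology. Moreover, $H^{2m}K(B)$ has a complete separated filtration whose nonzero quotients are among the groups $B\otimes H^{2m}L(\Lambda_{p^i})$.

By \eqref{e:leading}, the map $\gamma_m\psi$ takes $V^iW(B)$ to the $p^i$-th term of this filtration. On the quotients it induces
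\begin{equation}\label{e:gr}
B\to B\otimes H^{2m}L(\Lambda_{p^i}),\qquad b\mapsto b\otimes\gamma_m\gh_i .
\end{equation}
For $m=0$ the maps \eqref{e:gr} are bijective, so $\psi$ is bijective.

Let $m\ge1$. The target of \eqref{e:gr} is zero for $i\ge h$, so $\Ker(\gamma_m\psi)$ contains $V^hW(B)$. Since $\gamma_m$ commutes with $V^*$, formula \eqref{e:adjoint} shows that this kernel is stable under $F$. So it contains $F^aV^hW(B)=p^aV^{h-a}W(B)$ for $0\le a\le h$, and therefore it contains $J_h(B)$. For $i<h$, the map \eqref{e:gr} is onto with kernel $p^{h-i}B$. By Lemma~\ref{l:theta}, the map $W(B)/J_h(B)\to H^{2m}K(B)$ is bijective on the successive quotients, hence bijective.

Now let $B$ be arbitrary. Let $\tilde B$ be the free non-unital commutative $\BZ_{(p)}$-algebra on the set $B$, and let $B':=\Ker(\tilde B\to B)$. Both are torsion-free and functorial in $B$. The long exact sequence for $K$ gives $H^0K(B)=W(\tilde B)/W(B')=W(B)$. For $m\ge1$ it gives
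\[
0\to H^{2m-1}K(B)\to W(B')/J_h(B')\to W(\tilde B)/J_h(\tilde B)\to H^{2m}K(B)\to0 .
\]
Apply the snake lemma to $\theta_h$ and the sequence $0\to B'\to\tilde B\to B\to0$. Since $\theta_h$ is injective for $\tilde B$, the kernel and cokernel of the middle arrow are the kernel and cokernel of $\theta_h$ for $B$. We conclude by Lemma~\ref{l:theta}.
\end{proof}

\subsection{The complex $\DD(\hat W)$}
\begin{prop}\label{p:hat W}
For $R\in\pNilp$, the map $\kappa$ induces an isomorphism $K(R)\iso\DD_R(\hat W)$. Consequently, $\DD^j(\hat W)=0$ for $j<0$, and for $m\ge1$ of valuation $h$ one has
\[
\DD^0(\hat W)=W,\qquad\DD^{2m-1}(\hat W)=N_h,\qquad\DD^{2m}(\hat W)=W/J_h .
\]
Here $w\in W$ corresponds to $\kappa\circ\psi(w)$.
\end{prop}

\begin{proof}
The sheaf $\hat W_R^P$ is the union of the schemes $\Spec A_n$, where $A_n:=R\otimes\Lambda(P)/\Lambda_{>n}(P)$. The augmentation ideal $\fa_n\subset A_n$ is nilpotent, and the group $1+\fa_n$ is killed by a power of $p$. By Lemma~\ref{l:nil},
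\[
R\Gamma(A_n,\BZ_p(1)[1])=R\Gamma(R,\BZ_p(1)[1])\oplus(1+\fa_n).
\]
The groups $1+\fa_n$ form a surjective tower with limit $\Phi_R(P)$. The other summand is constant in $P$. So the first statement follows from \eqref{e:BD}, and the rest from Proposition~\ref{p:K}.
\end{proof}

\section{The duals of $\BG_a$ and $\bar\BG_a$}\label{s:Ga}
\subsection{The statement}
\begin{prop}\label{p:Ga}
(i) $\DD^j(\bar\BG_a)=0$ for $j\ne1$.

(ii) $\DD^1(\BG_a)=0$.

(iii) Pullback along $\hat W\to\BG_a$ is an isomorphism from $\DD^0(\BG_a)$ onto the subsheaf $\hat W^{(F)}$ of $W=\DD^0(\hat W)$.
\end{prop}

The proof is in \S\ref{ss:proof Ga}. We first treat perfect rings and nil algebras.

\subsection{Perfect rings}
\begin{lem}\label{l:perfect}
If $k$ is a perfect $\BF_p$-algebra, then $\DD_k(\bar\BG_a)=0$.
\end{lem}

\begin{proof}
By derived completeness, it suffices to show that $R\Hom(\bar\BG_{a,k},\mu_{p,k})=0$. For a sheaf $M$ on $k$-algebras, let $M^{(p)}$ be its base change along $\Fr:k\to k$. Since $k$ is perfect, $M\mapsto M^{(p)}$ is an exact autoequivalence. The Frobenius maps of $k$-algebras define a natural transformation $\Fr_M:M\to M^{(p)}$, which extends to the derived category. It is zero for $M=\mu_p$, and it is an isomorphism for $M=\bar\BG_a$ by \S\ref{sss:bar Ga}. For any $e:\bar\BG_a\to\mu_p[j]$ we have $e^{(p)}\circ\Fr_{\bar\BG_a}=\Fr_{\mu_p}[j]\circ e=0$. So $e^{(p)}=0$, and $e=0$.
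\end{proof}

\subsection{Nil algebras}
\subsubsection{}
Let $B$ be a commutative $\BZ_{(p)}$-algebra all of whose elements are nilpotent. Define a subfunctor $\Psi_B\subset\Phi_B$ by
\[
\Psi_B(P):=1+\bigoplus_{n\ge1}B\otimes\Lambda_n(P),
\]
and put $K^{\pol}(B):=L(\Psi_B)$. Since $\hat W$ is an ideal of $W$, the map $\psi$ takes $\hat W(B)$ to $H^0K^{\pol}(B)$.

\begin{lem}\label{l:pol}
One has $\psi:\hat W(B)\iso H^0K^{\pol}(B)$, and $H^jK^{\pol}(B)\iso H^jK(B)$ for $j\ge1$.
\end{lem}

\begin{proof}
Put $K'(B):=\Cone(\hat W(B)\to K^{\pol}(B))$ and $K''(B):=\Cone(W(B)\to K(B))$. By Proposition~\ref{p:K}, $K''(B)\simeq\tau^{\ge1}K(B)$. So it suffices to show that $K'(B)\to K''(B)$ is a quasi-isomorphism.

The cohomology of both sides commutes with filtered colimits in $B$; for $K''$ this follows from Proposition~\ref{p:K} and Lemma~\ref{l:theta}. So we may assume that $B$ is finitely generated, hence nilpotent. Both sides take short exact sequences of nilpotent algebras to short exact sequences of complexes. So we may assume that $B^2=0$.

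In this case Witt vectors are added componentwise, and $\psi(b_0,b_1,\ldots)=1+\sum_ib_i\gh_i$. Therefore
\[
K'(B)=\bigoplus_{n\ge1}B\otimes C_n,\qquad K''(B)=\prod_{n\ge1}B\otimes C_n ,
\]
where $C_n$ is the cone of $\gh_i:\BZ_{(p)}\to L(\Lambda_n)$ if $n=p^i$, and $C_n:=L(\Lambda_n)$ otherwise. The complex $C_n$ consists of free $\BZ_{(p)}$-modules. By Proposition~\ref{p:even}, it has no cohomology in degrees $<2pn$. So in each degree only finitely many of the complexes $B\otimes C_n$ have cohomology, and the sum and the product are quasi-isomorphic.
\end{proof}

\subsection{Proof of Proposition~\ref{p:Ga}}\label{ss:proof Ga}
Let $R$ be nilperfect, let $\fn$ be its nilradical, and let $k:=R/\fn$. Note that $\hat W(\fn)=\hat W(R)$. Write $\DD_{R,\fn}(M)$ for the fiber of $\DD_R(M)\to\DD_k(M)$. All constructions below are functorial in $R$.

\subsubsection{The relative terms}
By Proposition~\ref{p:hat W}, $\DD_{R,\fn}(\hat W)=K(\fn)$. Apply Lemma~\ref{l:nil} to the nil ideals $\fn\otimes\Lambda(P)\subset R\otimes\Lambda(P)$. Together with \eqref{e:BD}, this shows that $\DD_{R,\fn}(W)$ is the derived $p$-completion of $K^{\pol}(\fn)$. Both identifications are induced by $\kappa$, so restriction from $W$ to $\hat W$ corresponds to the inclusion $K^{\pol}(\fn)\subset K(\fn)$.

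Let $Y$ and $\hat Y$ be the fibers of $V^*$ on $K^{\pol}(\fn)$ and on $K(\fn)$. By Lemma~\ref{l:pol}, Proposition~\ref{p:K} and \eqref{e:adjoint},
\begin{equation}\label{e:low}
H^0(Y)=\hat W^{(F)}(R),\qquad H^1(Y)=\hat W(R)/F\hat W(R).
\end{equation}
Each group $H^j(Y)$ is killed by a power of $p$. For $j\ge2$ this follows from Lemma~\ref{l:pol} and Proposition~\ref{p:K}. For $j=1$ it follows from $FV=p$. For $j=0$, note that $VW(R)$ contains a power of $p$ and annihilates the kernel of $F$. So $Y$ is derived $p$-complete. Since $\BG_a=W/VW$ and $\hat\BG_a=\hat W/V\hat W$, we get
\[
\DD_{R,\fn}(\BG_a)=Y,\qquad\DD_{R,\fn}(\hat\BG_a)=\hat Y .
\]

\subsubsection{Proof of (i)}
By Lemma~\ref{l:perfect}, $\DD_R(\bar\BG_a)=\DD_{R,\fn}(\bar\BG_a)$. This is the fiber of $Y\to\hat Y$. By Lemma~\ref{l:pol} and \eqref{e:adjoint}, it is the complex
\[
W(\fn)/\hat W(\fn)\overset F\longrightarrow W(\fn)/\hat W(\fn)
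\]
placed in degrees $1$ and $2$. Let $w\in W(\fn)$. By \S\ref{sss:facts}(c), there is a faithfully flat nilperfect $R$-algebra $R'$ such that $w=Fw'$ with $w'\in W(R')$. The components of $w'$ are nilpotent, because $F$ is injective on $W(R'_{\red})$. So every class of degree $2$ vanishes locally. Since nilperfect rings form a base, (i) follows.

\subsubsection{Proof of (ii) and (iii)}
By Lemma~\ref{l:perfect}, $\DD_k(\BG_a)=\DD_k(\hat\BG_a)$, which is the fiber of $V^*$ on $K(k)$. It has no cohomology in degrees $\le1$, because $F$ is bijective on $W(k)$ and $H^1K(k)=0$. So $H^j\DD_R(\BG_a)=H^j(Y)$ for $j\le1$. Now (iii) follows from \eqref{e:low}. So does (ii), since $F$ is an epimorphism on $\hat W$. \qed

\section{Proof of the main results}\label{s:proofs}
\subsection{Restriction to $\hat W$}
\begin{lem}\label{l:Qperf}
The complex $\DD(Q^{\perf})$ is concentrated in degree $0$.
\end{lem}

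\begin{proof}
By \eqref{e:Qperf mod p}, $\DD(Q^{\perf})\dq p=\DD(\bar\BG_a)[1]$. This is concentrated in degree $0$ by Proposition~\ref{p:Ga}(i). By induction, the complexes $\DD(Q^{\perf})\dq p^n$ are concentrated in degree $0$ and form a tower of epimorphisms. Their derived limit is $\DD(Q^{\perf})$, and it is a sheaf by \S\ref{sss:facts}(b).
\end{proof}

\subsubsection{}
Apply $\DD$ to \eqref{e:s1}, and use Lemma~\ref{l:Qperf} and Proposition~\ref{p:hat W}. We get that $\DD^j(\SW)=0$ for $j<0$, that
\begin{equation}\label{e:higher}
\DD^j(\SW)\iso\DD^j(\hat W)\qquad\text{for }j\ge1,
\end{equation}
and that the sequence
\begin{equation}\label{e:D0}
0\to\DD^0(Q^{\perf})\to\DD^0(\SW)\overset\rho\longrightarrow W\to0
\end{equation}
is exact. In particular, $\Ext^1(\SW_R,\BZ_p(1)_R)=\DD^0(\SW)(R)$. So the maps $f_R$ form a morphism of sheaves $f:\SW\to\DD^0(\SW)$. By Lemma~\ref{l:restriction},
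\begin{equation}\label{e:rho f}
\rho\circ f=\beta\cdot\pi .
\end{equation}

\subsection{Proof of Theorem~\ref{t:A}}
We must show that $\Ker f$ and $\Coker f$ vanish. By \S\ref{sss:facts}(d), $F$ and $\hV$ act on $\Ker f$, while $\hV^*$ and $F^*$ act on $\Coker f$.

\subsubsection{The operators $\hV$ and $F^*$}
Compare \eqref{e:s2} with \eqref{e:D0}. By \eqref{e:rho f}, the map $f$ restricts to
\[
g:T_F(Q)\to\DD^0(Q^{\perf}),
\]
and $\Ker g=\Ker f$, $\Coker g=\Coker f$. By \S\ref{sss:facts}(a), $\hV$ is bijective on the source of $g$ and $F^*$ is bijective on its target. Since $g\circ\hV=F^*\circ g$, these operators are bijective on $\Ker f$ and $\Coker f$, respectively.

\subsubsection{The operators $F$ and $\hV^*$}
Apply $\DD$ to \eqref{e:s3}. By Proposition~\ref{p:Ga}(ii), we get an exact sequence
\[
0\to\DD^0(\BG_a)\to\DD^0(\SW)\overset{\hV^*}\longrightarrow\DD^0(\SW)\to0 .
\]
Since $f\circ F=\hV^*\circ f$, the map $f$ defines a morphism from \eqref{e:s4} to this sequence. Consider its first component $f':\hat W^{(F)}\to\DD^0(\BG_a)$. By Proposition~\ref{p:Ga}(iii), $\rho$ maps $\DD^0(\BG_a)$ isomorphically onto $\hat W^{(F)}$. By \eqref{e:rho f}, $\rho\circ f'$ is multiplication by the unit $\beta$. So $f'$ is an isomorphism. By the snake lemma, $F$ is bijective on $\Ker f$ and $\hV^*$ is bijective on $\Coker f$.

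\subsubsection{End of the proof}
We have $p=F\hV$ on $T_F(Q)$ and $p=\hV^*F^*$ on $\DD^0(Q^{\perf})$. Hence $p$ is bijective on $\Ker g$ and $\Coker g$, which means that $\Cone(g)\dq p=0$. The source of $g$ is derived $p$-complete by \S\ref{sss:facts}(b), and so is the target by Lemma~\ref{l:Qperf}. Therefore $\Cone(g)=0$. \qed

\subsection{Proof of Theorem~\ref{t:B}}
Part (i) follows from \eqref{e:higher} and Proposition~\ref{p:hat W}. By \eqref{e:rho f}, the isomorphism $\DD^{2m}(\SW)\simeq W/J_h$ takes $\gamma_mf(a)$ to the class of $\beta\pi(a)$. Dividing it by the unit $\beta$, we get the isomorphism described in \S\ref{sss:remarks}(iii).

For (ii), put $C:=\tau^{\ge1}\DD(\SW)$. By Theorem~\ref{t:A} we have a distinguished triangle
\begin{equation}\label{e:C}
\SW\overset f\longrightarrow\DD(\SW)\to C .
\end{equation}
By (i), $C$ is concentrated in degrees $\ge2p-1$, and $H^{2p-1}(C)=N_1$. Its cohomology sheaves are acyclic, so $H^j(R,C)=\DD^j(\SW)(R)$ for $j\ge1$. On the other hand, $H^j(R,\SW)=0$ for $j\ge2$ by Proposition~\ref{p:vanishing}. The long exact sequence of \eqref{e:C} now shows that $H^j\DD_R(\SW)$ equals $H^1(R,\SW)$ for $j=1$, and equals $\DD^j(\SW)(R)$ for $j\ge2$. \qed

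\section{Some consequences}\label{s:applications}
\subsection{The stacks $\SR_n$}
\begin{cor}
For every $n\ge1$, the map $f$ induces an isomorphism of Picard stacks
\[
\SR_n\iso\tau^{\le0}R\HHom(\SR_n,\BG_m[1]).
\]
Moreover, $\EExt^i(\SR_n,\BG_m)=0$ for $2\le i\le2p-2$, and $\EExt^{2p-1}(\SR_n,\BG_m)=N_1\ne0$.
\end{cor}

\begin{proof}
Since $p$ is invertible on the cone of $\kappa$, we have
\[
R\HHom(\SR_n,\BG_m[1])=\DD(\SR_n)[1]=\DD(\SW)\dq p^n .
\]
By \eqref{e:C}, the cone of the map from $\SR_n$ to this complex is $C\dq p^n$. Its lowest nonzero cohomology sheaf is $N_1$, in degree $2p-2\ge2$.
\end{proof}

\subsection{Modules over $\SW$}
\begin{cor}
Let $R\in\pNilp$, and let $M$ be any sheaf of $\SW_R$-modules. Composition with $\alpha$ is an isomorphism
\[
\Ext^i_{\SW_R}(M,\SW_R)\iso\Ext^{i+1}(M,\BZ_p(1)_R)\qquad\text{for }i\le2p-2 .
\]
If $R\ne0$, this fails for $M=\SW_R$ and $i=2p-1$.
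\end{cor}

\begin{proof}
The map $f$ is the $\SW$-linear morphism adjoint to $\alpha$, and $R\Hom_{\SW_R}(M,\DD(\SW)_R)=R\Hom(M,\BZ_p(1)_R)[1]$ by adjunction. So the first statement follows from \eqref{e:C}. For the second one, note that $H^{2p-1}(R,\SW)=0$ by Proposition~\ref{p:vanishing}, while $\Ext^{2p}(\SW_R,\BZ_p(1)_R)=R\langle p\rangle\ne0$.
\end{proof}

\appendix
\section{The cohomological dimension of $\SW$}\label{s:appendix}
\subsection{The statement}
\begin{prop}\label{p:vanishing}
For every $R\in\pNilp$ one has $H^j(R,\SW)=0$ for $j\ge2$.
\end{prop}

\subsubsection{Two known facts}\label{sss:known}
By \S\ref{sss:CS}, both facts can be checked in the fppf topology.

(a) If $A\in\pNilp$, then $H^j(A,\mu_p)=0$ for $j\ge3$; see \cite[\S5.3]{CS}.

(b) If $k$ is a perfect $\BF_p$-algebra, then $R\Gamma(k[t],\mu_p)=0$. Indeed, by the Artin--Milne sequence \cite[\S2]{AM}, $R\Gamma(k[t],\mu_p)[1]$ is the fiber of $1-\mathcal C$ on $k[t]\,dt$, where $\mathcal C$ is the Cartier operator. This operator is locally nilpotent on $k[t]\,dt$, so $1-\mathcal C$ is bijective.

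\subsection{Proof of Proposition~\ref{p:vanishing}}
Let $\hat W^{\mathrm{big}}$ be the sheaf $R\mapsto\Ker(R[t]^\times\to R^\times)$. It contains $\hat W$ as a direct summand, by the Artin--Hasse decomposition. Let $Z$ be the complex of sheaves for which $R\Gamma(R,Z)$ is the fiber of
\[
R\Gamma(R[t],\mu_p[1])\to R\Gamma(R,\mu_p[1]),\qquad t\mapsto0 .
\]
This fiber is a direct summand of $R\Gamma(R[t],\mu_p[1])$. By \S\ref{sss:known}(a), it has no cohomology in degrees $\ge2$.

The isomorphism $\BG_m\dq p=\mu_p[1]$ gives a morphism $\hat W^{\mathrm{big}}\dq p\to Z$. Let $R$ be nilperfect with nilradical $\fn$. Then $R\Gamma(R_{\red},Z)=0$ by \S\ref{sss:known}(b). So Lemma~\ref{l:nil} gives
\[
R\Gamma(R,Z)=(1+t\fn[t])\dq p=\hat W^{\mathrm{big}}(R)\dq p .
\]
Since nilperfect rings form a base, $\hat W^{\mathrm{big}}\dq p\to Z$ is an isomorphism. Hence $H^j(R,\hat W\dq p)=0$ for $j\ge2$ and \emph{every} $R\in\pNilp$.

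By \eqref{e:s1} and \eqref{e:Qperf mod p}, the cone of $\hat W\dq p\to\SW\dq p$ is $\bar\BG_a$, which is acyclic by \S\ref{sss:bar Ga}. So $H^j(R,\SW\dq p)=0$ for $j\ge2$. It follows that $p$ is surjective on $H^j(R,\SW)$ for $j\ge2$. These groups are derived $p$-complete by \S\ref{sss:facts}(b), so they are zero. \qed

\end{document}
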